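\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand\mcl{\mathscr}
\newcommand\mbb{\mathbb}
\newcommand\OO{\mcl{O}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\area{area}

\begin{document}

\title[Lefschetz theorems for large targets]{Non-Abelian Lefschetz Theorems for Targets of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an arbitrary effective ample divisor on a smooth complex projective variety $X$ of dimension $n\geq 3$. When does a map $f:D\to Y$ extend to $X$, if $\dim(Y)$ is not small?

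We strengthen Litt's extension theorem by replacing its hypothesis on Frobenius amplitude with a weaker one, which can be checked in characteristic zero. It follows that $\Hom(X,Y)\to\Hom(D,Y)$ is always an equivalence for $Y=\mcl{M}_g$ and $Y=\mcl{A}_g$. For any smooth proper $Y$ with nef cotangent bundle and $D$ integral, $f$ extends under the sharp condition $c_2(f^*\Omega^1_Y)\cdot D^{n-3}<D^n$. We also prove Litt's conjecture on extending variations of Hodge structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 2$, and let $D\subset X$ be an effective ample divisor, possibly reducible or non-reduced. Litt \cite{Litt} found a general criterion for a map from $D$ to a smooth Deligne--Mumford stack $Y$ to extend to $X$. Its hypothesis concerns reduction modulo $p$, and in his applications to moduli it is verified by means of the inequality $\dim(Y)<\dim(D)$. We prove a criterion with a weaker hypothesis, which remains usable however large $Y$ is.

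Here are some of the results. In each of them we assume $n\geq 3$.
\begin{itemize}
\item Families of smooth curves of genus $g\geq 2$ extend uniquely from $D$ to $X$. In \cite{Litt} this requires $n\geq 3g-1$ (see Theorem \ref{moduli}).
\item So do principally polarized Abelian schemes of relative dimension $g$. In \cite{Litt} this requires $n\geq \dim(\mcl{A}_g)+2$ (see Theorem \ref{moduli}).
\item An Abelian scheme of relative dimension $g$ over $X$ has the same sections over $D$ as over $X$. In \cite{Litt} this requires that $n\geq g+2$ or that $D$ be sufficiently ample (see Theorem \ref{moduli}).
\item If $Y$ is smooth and proper, $\Omega^1_Y$ is nef and $D$ is integral, then every $f:D\to Y$ with $f^*K_Y\cdot D^{n-2}<D^n$ extends uniquely to $X$ (see Theorem \ref{nef}).
\item Polarized variations of Hodge structure extend uniquely from $D$ to $X$. This was conjectured in \cite[Conjecture 6.23]{Litt} for $n$ large in terms of the numerical invariants of the variation (see Theorem \ref{vhs}).
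\end{itemize}

Throughout, $d=n-1=\dim(D)$ and $N=\OO_X(D)|_D$. A \emph{stack} is a separated Deligne--Mumford stack of finite type over $\mbb{C}$, and $Y_c$ is the coarse space of a stack $Y$. A vector bundle on a stack is \emph{nef} if its pullback to every smooth projective curve is nef.

\subsection{Statements}
Write $\mcl{E}^{(p^e)}$ for the Frobenius pullbacks of a vector bundle $\mcl{E}$ in characteristic $p$. Its f-amplitude $\phi(\mcl{E})$ is the least $q\geq 0$ such that $H^i(\mcl{F}\otimes\mcl{E}^{(p^e)})=0$ for every coherent $\mcl{F}$, every $i>q$ and $e\gg 0$ \cite{Arapura}. Over $\mbb{C}$ one asks for this on all closed fibers of some model of finite type over $\mbb{Z}$.

Litt's main theorem \cite[Theorem 1.10]{Litt} extends a map $f:D\to Y$ under two hypotheses. The first is that $\phi(f^*\Omega^1_Y\otimes N)<d-1$. The second is that $\dim(Y)<d$, or that $\dim f(D)\leq d-2$ and $Y_c$ is quasi-projective, or that $Y$ is proper and has an arithmetic model with no rational curves in any geometric fiber. We replace $\phi$ with the following invariant.

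\begin{defn}[Adjoint amplitude]
A \emph{test} is a triple $(T,\tau,A)$, where $T$ is a smooth projective variety of dimension at most $d$, $\tau:T\to D$ is a morphism, and $A$ is a semiample line bundle on $T$ such that $A\otimes\tau^*N$ is big. The \emph{adjoint amplitude} $\alpha(\mcl{E})$ of a vector bundle $\mcl{E}$ on $D$ is the least $q\geq 0$ such that
$$H^i(T,\omega_T\otimes A\otimes\tau^*\mcl{E})=0\quad\text{for all tests and all }i>q.$$
\end{defn}

Only cohomology on smooth complex varieties enters this definition, so the classical vanishing theorems can be used to bound $\alpha$. Our main result is:

\begin{thm}\label{main}
Let $Y$ be a smooth stack and $f:D\to Y$ a morphism. If
$$\alpha(f^*\Omega^1_Y\otimes N)<\dim(D),$$
then any two extensions of $f$ to an open set $U\supset D$ are uniquely isomorphic as extensions. If
$$\alpha(f^*\Omega^1_Y\otimes N)<\dim(D)-1,$$
then $f$ extends to the complement of a finite subset of $X\setminus D$. It extends to all of $X$ if, in addition,
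\begin{enumerate}
\item $\dim f(D)<\dim(D)$, or
\item $Y$ is proper and every map $\mbb{P}^1\to Y$ is constant, or
\item $Y^{\mathrm{an}}$ has a covering space which is a Stein manifold.
\end{enumerate}
The same holds for sections $f$ over $D$ of a smooth morphism of stacks $Y\to X$, with $\Omega^1_{Y/X}$ in place of $\Omega^1_Y$. In this case \textup{(1)--(3)} are replaced by the condition that $Y\to X$ be proper and that every map from $\mbb{P}^1$ to a fiber be constant.
\end{thm}

We show that $\alpha\leq\phi$ (Proposition \ref{comparison}), and each of Litt's three conditions on $Y$ implies (1) or (2). Thus Theorem \ref{main} contains his theorem over $\mbb{C}$. It is strictly stronger: there are maps to $\mcl{A}_g$ which satisfy our hypothesis on $\alpha$ and violate his hypothesis on $\phi$ (Example \ref{strict}).

The concrete form of Litt's theorem \cite[Theorem 1.8]{Litt} extends $f$ when $\Omega^1_Y$ is nef and $\dim(Y)<d$. Keeping nefness, we can replace the bound on $\dim(Y)$ with a numerical condition on $f$.

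\begin{thm}\label{nef}
Let $n\geq 3$, let $Y$ be a smooth stack of any dimension with $\Omega^1_Y$ nef, and let $f:D\to Y$ be a morphism. Suppose that each irreducible component $D_a$ of $D_{\mathrm{red}}$ satisfies
$$\dim f(D_a)<d\qquad\text{or}\qquad \int_{D_a}c_2(f^*\Omega^1_Y)\cdot N^{d-2}<\int_{D_a}N^d.$$
Then $f$ extends uniquely to the complement of a finite subset of $X\setminus D$. It extends to $X$ if $Y$ is proper or $\dim f(D)<d$.
\end{thm}

A nef bundle has $c_2\cdot N^{d-2}\leq c_1^2\cdot N^{d-2}$. By the Hodge index theorem, the displayed inequality therefore holds whenever $\int_{D_a}f^*K_Y\cdot N^{d-1}<\int_{D_a}N^d$.

For many targets no condition on $f$ is needed. Following Demailly, a Hermitian bundle $\mcl{V}$ on $Y$ is \emph{$2$-semipositive} if its curvature form is non-negative on the tensors of rank at most two in $T_Y\otimes\mcl{V}$. This lies between Griffiths semipositivity (rank one) and Nakano semipositivity (all ranks).

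\begin{thm}\label{moduli}
Let $n\geq 3$. Then $\Hom(X,Y)\to\Hom(D,Y)$ is an equivalence if $Y$ is
\begin{enumerate}
\item the moduli stack $\mcl{M}_{g,r}$ of pointed curves, with $2g-2+r>0$, or
\item a stack whose universal cover is a bounded symmetric domain, such as $\mcl{A}_g$ or any connected Shimura variety, or
\item a smooth proper stack whose cotangent bundle has a $2$-semipositive metric.
\end{enumerate}
Moreover, every section over $D$ of an Abelian scheme over $X$ extends uniquely to $X$.
\end{thm}

For substacks of these targets, the top Chern class gives a criterion. This class vanishes when $\dim(Y)<d$, so the next result is a quantitative form of the bound on $\dim(Y)$.

\begin{thm}\label{top}
Let $n\geq 3$, and let $Y$ be a smooth closed substack of one of the stacks in Theorem \ref{moduli}, for example a smooth subvariety of an Abelian variety. Then $f:D\to Y$ extends uniquely to $X$ if
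$$\int_{[D]}c_d(f^*\Omega^1_Y)<D^n.$$
\end{thm}

Finally, we have:

\begin{thm}\label{vhs}
A polarized complex variation of Hodge structure on $D$ extends to $X$ if and only if its local system does, and the extension is unique. In particular it always extends if $n\geq 3$. The same holds for real, rational and integral variations.
\end{thm}

\begin{ex}[Sharpness]
Let $X$ be an Abelian variety, $D$ a smooth ample divisor, $Y=D$ and $f=\mathrm{id}$. Then $f$ does not extend, since $D$ is of general type. Here $\Omega^1_Y$ is globally generated and $c_k(\Omega^1_Y)=N^k$. So equality cannot be allowed in the Chern class inequalities of Theorems \ref{nef} and \ref{top}, and Griffiths semipositivity does not suffice in Theorem \ref{moduli}(3). Taking instead $Y=X\setminus\{x\}$ with $x\notin D$ shows that the finite set in Theorem \ref{main} can be non-empty. Lastly, an isotrivial family with non-trivial monodromy on a plane cubic does not extend to $\mbb{P}^2$, so the bound $n\geq 3$ is optimal.
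\end{ex}

\subsection{Strategy of proof}
As in \cite{SGA2} and \cite{Litt}, we pass from $D$ to $X$ through the formal completion $\widehat X$ of $X$ along $D$ and an open neighborhood $U$ of $D$. Section \ref{algebraization} goes from $\widehat X$ to $U$, and Section \ref{extension} from $U$ to $X$.

The step from $D$ to $\widehat X$ is where our method differs. It depends on the groups $H^i(D,f^*T_Y\otimes N^{-k})$ for $i=0,1$, to which the usual vanishing theorems do not apply when $D$ is singular. Litt avoids these groups by composing $f$ with Frobenius. In Section \ref{vanishing} we show that they vanish. On a log resolution, the pullback of $D$ can be built up from its support one smooth component at a time, in such an order that each layer is controlled by $\alpha$. The support itself is handled by a connectedness argument.

Section \ref{applications} contains the estimates for $\alpha$. The main one is a lower bound for $c_2$ of a nef bundle which has a non-split extension by a negative line bundle (Proposition \ref{chern}).

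\subsection{Remarks}
\subsubsection{Past work}
The extension problem goes back to Sommese \cite{Sommese}, who treated smooth $D$ and maps whose fibers have dimension at least two; see \cite{BI} for a survey. Serrano \cite{Serrano} and Paoletti \cite{Paoletti} extended pencils whose degree is small compared with that of the divisor, and Theorem \ref{nef} is in the same spirit.

For smooth $D$, Litt observed that Nakano semipositivity of $\Omega^1_Y$ gives an extension to $\widehat X$ \cite[Theorem 4.6]{Litt}. His theorem for arbitrary $D$ and targets of arbitrary dimension \cite[Theorem 6.24]{Litt} assumes that $\Omega^1_Y$ is f-semipositive, which forces $\phi=0$.

For smooth $D$, Theorem \ref{vhs} follows from work of Simpson \cite[Corollary 4.3]{Simpson}, and the first half of our proof adapts his argument. Proposition \ref{comparison} is a variant of results of Arapura \cite{Arapura}. The use of Frobenius and Riemann--Roch to prove Chern class inequalities comes from Gieseker's proof of Bogomolov's theorem \cite{Gieseker2}. See also the recent preprint \cite{NV} on numerical vanishing for nef bundles, which we do not use.

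\subsubsection{What is not proved}
It is natural to ask whether the conclusion of Theorem \ref{top} holds for \emph{every} smooth proper $Y$ with nef cotangent bundle, say for integral $D$. Theorem \ref{nef} answers this affirmatively when $n=3$. For $n\geq 4$ we do not know the answer. Litt's results in positive characteristic are not improved here.

\section{Algebraization of formal maps}\label{algebraization}

We use two known facts. First, every formal-rational function on $\widehat X$ comes from a rational function on $X$ \cite[Chapter V, \S2]{Hartshorne}. Second, if $R$ is an $I$-adically complete Noetherian $\mbb{C}$-algebra and $Y$ is a stack, then $Y(R)=\varprojlim Y(R/I^k)$ \cite[Corollary 1.5]{HR}. A version of the following result appears in \cite[\S5]{Litt}, with a different proof.

\begin{prop}\label{algebraize}
Let $Y$ be a stack, not necessarily smooth. Suppose that $Y$ is an algebraic space or that $n\geq 3$. Then every map $\widehat X\to Y$ is the completion of a map $U\to Y$, for some open $U\supset D$.
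\end{prop}

\begin{proof}
Suppose first that $Y$ is an algebraic space. If $\Spf(R)\subset\widehat X$ is a connected affine open, then $R$ is a regular domain, and we obtain a map $\Spec(R)\to Y$. The restriction maps between these rings are injective, and $D$ is connected. So the generic points all map to a single point $\zeta\in Y$, and the residue field of $\zeta$ embeds in the field of formal-rational functions, which is $\mbb{C}(X)$. This defines a rational map $X\dashrightarrow Y$.

Let $\Gamma\subset X\times Y$ be the closure of its graph. Scheme-theoretic closure commutes with the flat base change $\Spec(R)\to X$, so $\Gamma_R$ is the graph of $\Spec(R)\to Y$. By faithfully flat descent, $\Gamma\to X$ is an isomorphism near every point of $D$.

In general, the first case gives a map $U\to Y_c$. Let $\mcl{X}$ be the normalization of $(U\times_{Y_c}Y)_{\mathrm{red}}$. Its coarse space is finite and birational over $U$, hence equal to $U$. The maps $\Spec(R)\to U\times_{Y_c}Y$ are dominant, so they lift uniquely to $\mcl{X}$. Thus $\mcl{X}\to U$ has a section over $\widehat X$.

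Over $\widehat\OO_{X,x}$, for a closed point $x\in D$, we may write $\mcl{X}=[W/G]$, where $G$ is a finite group and $W$ is normal, local and finite over $\widehat\OO_{X,x}$. The section lifts to $W$, which forces $W=\Spec(\widehat\OO_{X,x})$. After shrinking $U$, the map $\mcl{X}\to U$ is therefore proper and \'etale. Topologically it is a fiber bundle with fiber $BG$.

The pair $(X,D)$ is $2$-connected by the Lefschetz theorem, and so is $(U,D)$, because $X\setminus U$ is finite. Hence $\pi_1(\mcl{X}_D)\to\pi_1(\mcl{X})$ is an isomorphism. The section $D\to\mcl{X}_D$ is a finite \'etale cover, so it extends to a finite \'etale cover $U'\to\mcl{X}$. The map $U'\to U$ is proper, \'etale, and an isomorphism over $D$. It is thus an isomorphism, and we obtain a section $U\to\mcl{X}$. This agrees with the given section on $D$, and hence on $\widehat X$, since $\mcl{X}\to U$ is \'etale.
\end{proof}

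\section{Extending across a finite set}\label{extension}

We begin with a standard way of passing from $Y_c$ to $Y$; compare \cite[Lemma 2.4.1]{AV}.

\begin{lem}\label{purity}
Let $V$ be a smooth variety and $V^\circ\subset V$ a dense open set. Let $F:V^\circ\to Y$ be a map to a stack, such that $V^\circ\to Y_c$ extends to $V$.
\begin{enumerate}
\item If $V\setminus V^\circ$ has codimension at least two, then $F$ extends to $V$.
\item Let $m$ be a multiple of the orders of all stabilizers of $Y$. Let $V'\to V$ be a finite surjection from a smooth variety, with ramification index $m$ along each prime divisor over $V\setminus V^\circ$. Then the pullback of $F$ extends to $V'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Y$ has finite diagonal, extensions to a normal variety are unique up to unique isomorphism. We may thus work \'etale locally and take $Y=[W/G]$, with $G$ a stabilizer and $W$ finite over $Y_c$. Then $F$ is a $G$-torsor with an equivariant map to $W$. The torsor extends by purity of the branch locus, together with Abhyankar's lemma in case (2). The map to $W$ extends because the extended torsor is normal and $W\to Y_c$ is finite.
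\end{proof}

\begin{prop}\label{extend}
Let $U\supset D$ be open and let $F:U\to Y$ extend $f:D\to Y$. Under any of the conditions \textup{(1)--(3)} of Theorem \ref{main}, or under its condition for sections, $F$ extends to $X$.
\end{prop}

\begin{proof}
The set $X\setminus U$ is finite, as $D$ is ample. By Lemma \ref{purity}(1) it suffices to extend $F_c:U\to Y_c$.

(1) Let $W$ be the closure of $F_c(U)$ in a compactification of $Y_c$ \cite{CLO}, and let $\Gamma\subset X\times W$ be the closure of the graph. Suppose that $W\neq F_c(D)$. A general fiber of $\Gamma\to W$ is then a closed subset of $X$ missing $D$, so it is finite. Let $W'$ be the normalization of $W$ in $\mbb{C}(X)$. The image of $D$ in $W'$ has codimension at least two. So every regular function on $X\setminus D$ is regular on $W'$, and hence constant. This is absurd, since $X\setminus D$ is affine.

Thus $W=F_c(D)$, which has dimension at most $n-2$. The exceptional locus of $\Gamma\to X$ lies in $(X\setminus U)\times W$, so it contains no divisor. As $X$ is smooth, it is empty by van der Waerden's purity theorem.

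(2) It is enough to treat sections. By Hironaka's theorem, $F_c$ becomes regular after a sequence of blowups $X_l\to\cdots\to X_0=X$, whose centers are smooth, lie over $X\setminus U$, and have normal crossings with the exceptional divisors. Suppose that $F_c$ is regular on $X_{j+1}$. We show that it contracts the fibers of $X_{j+1}\to X_j$, so that it is regular on $X_j$.

Near a point $x$ of the center, choose coordinates such that the center is $x_1=\cdots=x_c=0$ and the preimage of $X\setminus U$ lies in $x_1\cdots x_n=0$. Adjoin roots $y_i=x_i^{1/m}$ for all $i$, and blow up $y_1=\cdots=y_c=0$. The result $V'$ is smooth, and in the standard charts it maps to $X_{j+1}$ by raising all coordinates to the $m$-th power. By Lemma \ref{purity}(2), $F$ extends to $V'$. The fiber $\mbb{P}^{c-1}$ of $V'$ over $x$ maps into a fiber of $Y\to X$, so it is contracted. It surjects onto the fiber of $X_{j+1}$ over $x$, which is therefore contracted too.

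(3) A punctured ball around a point of $X\setminus U$ is simply connected, so on it $F$ lifts to the Stein manifold. The lift extends over the puncture by Hartogs' theorem. Hence the rational map $F_c$ is holomorphic on $X$, and so it is regular.
\end{proof}

\section{Vanishing on an ample divisor and deformation theory}\label{vanishing}

By Serre duality, every test satisfies
\begin{equation}\label{dual}
H^i(T,A^{-1}\otimes\tau^*\mcl{E}^\vee)=0\quad\text{for }i<\dim(T)-\alpha(\mcl{E}).
\end{equation}
We use two kinds of tests in the vanishing theorem: those with $A$ ample, and those with $A=\OO_T$ and $\tau$ generically finite onto its image.

\subsection{Preliminaries}
An \emph{alteration} will mean a generically finite surjection $\pi:T'\to T$ of smooth projective varieties. For such a map $\OO_T$ is a direct summand of $\mathbf{R}\pi_*\OO_{T'}$, so pullback is injective on the cohomology of vector bundles. A \emph{fractional boundary} is a $\mbb{Q}$-divisor with simple normal crossing support and coefficients in $[0,1)$.

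\begin{lem}\label{cover}
Let $M$ be a line bundle on a smooth projective variety $T$. Suppose that
\begin{enumerate}
\item $M\sim_{\mbb{Q}}B+\Delta$, with $B$ ample and $\Delta$ a fractional boundary, or
\item $M$ is nef and big.
\end{enumerate}
Then there are an alteration $\pi:T'\to T$ and an ample line bundle $A$ on $T'$ such that $M^{-1}$ is a direct summand of $\mathbf{R}\pi_*A^{-1}$. In case \textup{(2)}, for any small rational $\epsilon>0$, we can arrange that $A-(1-\epsilon)\pi^*M$ is nef.
\end{lem}

\begin{proof}
Case (1) is Kawamata's covering theorem \cite[Theorem 1-1-1]{KMM}, applied to the $\mbb{Q}$-divisor $\Delta-M$. It gives a finite $\pi$ with $A\equiv\pi^*B$. In case (2), after blowing up we may write $M\sim_{\mbb{Q}}H+\Gamma$, with $H$ ample and $\Gamma$ effective with simple normal crossing support. Apply (1) with $B=(1-\epsilon)M+\epsilon H$ and $\Delta=\epsilon\Gamma$.
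\end{proof}

Fix a log resolution $\mu:X'\to X$ of $D$, obtained by blowing up smooth centers over $D$. Write
$$D'=\mu^*D=\sum m_aE_a,\qquad E=\sum E_a.$$
Since $\mathbf{R}\mu_*\OO_{X'}=\OO_X$, we have $\mathbf{R}\mu_*\OO_{D'}=\OO_D$. The next lemma is a form of the tie-breaking trick from the minimal model program.

\begin{lem}\label{chain}
There is a chain of divisors $E=Z_0<Z_1<\cdots<Z_l=D'$ with the following property. Each $Z_{j+1}-Z_j$ is a single component $E_a$, and $\OO(Z_j)|_{E_a}$ is $\mbb{Q}$-linearly equivalent to the sum of an ample $\mbb{Q}$-divisor and a fractional boundary.
\end{lem}

\begin{proof}
Some effective exceptional divisor has $\mu$-ample negative, and it is supported on $E$. Since ampleness is an open condition, there is an ample $\mbb{Q}$-divisor $B=\sum b_aE_a$ with $m_a-1<b_a<m_a$. We may assume that the numbers $k/b_a$, for integers $1\leq k<m_a$, are pairwise distinct. List them as $t_0<\cdots<t_{l-1}$, put $t_l=1$, and set $Z_j=\lceil t_jB\rceil$. Then $Z_0=E$ and $Z_l=D'$. If $t_j=k/b_a$, then $Z_{j+1}=Z_j+E_a$, and $E_a$ does not occur in $Z_j-t_jB$. Now restrict $Z_j=t_jB+(Z_j-t_jB)$ to $E_a$.
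\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{van}
Let $\mcl{E}$ be a vector bundle on $D$ and let $i\in\{0,1\}$. If $\alpha(\mcl{E})<d-i$, then $H^i(D,\mcl{E}^\vee)=0$.
\end{thm}

\begin{proof}
We omit pullbacks of $\mcl{E}$ from the notation. The kernel of $\OO_{Z_{j+1}}\to\OO_{Z_j}$ is $\OO_{E_a}(-Z_j)$. By Lemma \ref{chain}, Lemma \ref{cover}(1) and \eqref{dual}, we have $H^i(E_a,\mcl{E}^\vee(-Z_j))=0$. Hence the map
$$H^i(D,\mcl{E}^\vee)=H^i(D',\mcl{E}^\vee)\longrightarrow H^i(E,\mcl{E}^\vee)$$
is injective. We show that it is also zero.

Let $T_a$ be resolutions of the components of $D_{\mathrm{red}}$. By \eqref{dual} we have $H^i(T_a,\mcl{E}^\vee)=0$. If $i=0$, it follows that every section vanishes on $D_{\mathrm{red}}$, and hence on $E$.

If $i=1$, a class corresponds to an $\mcl{E}^\vee$-torsor $P\to D$, and we must lift $E\to D$ to $P$. Each $T_a\to D$ lifts to $P$. Let $\Sigma\subset P$ be the reduced union of the images. It is proper and affine over $D$, so it is finite over $D$. It has pure dimension $d$ and surjects onto $D$.

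The difference of the two projections is a section of $\mcl{E}^\vee$ on $(\Sigma\times_D\Sigma)_{\mathrm{red}}$. As $\alpha(\mcl{E})<d-1$, this section vanishes on every component of dimension at least $d-1$, by \eqref{dual} applied to a resolution of that component. So $\Sigma\to D$ is universally injective over the complement of a closed set $S\subset D$ of codimension at least two.

We claim that $\Sigma\to D$ is bijective. Let $x\in D$ be a closed point and let $D_x$ be the spectrum of the henselization of $\OO_{D,x}$. This scheme is Cohen--Macaulay, so $D_x\setminus S$ is connected by Hartshorne's connectedness theorem \cite{Hartshorne62}. The scheme $\Sigma\times_DD_x$ is a disjoint union of local schemes of dimension $d$, one for each point over $x$. Their images partition $D_x\setminus S$ into non-empty closed sets. So there is only one point over $x$, as claimed.

Each $E_a$ is normal, so $E_a\to D$ lifts uniquely along the finite bijection $\Sigma\to D$. The lifts agree on the reduced schemes $E_a\cap E_b$. Since $E$ has simple normal crossings, they glue to a map $E\to\Sigma\subset P$.
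\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\mcl{E}=f^*\Omega^1_Y\otimes N$, or $\mcl{E}=f^*\Omega^1_{Y/X}\otimes N$ in the case of sections. The obstruction to extending a map from $kD$ to $(k+1)D$ lies in $H^1(D,(\mcl{E}\otimes N^{k-1})^\vee)$. If it vanishes, the extensions form a torsor under the corresponding $H^0$. They have no automorphisms, since $Y$ is Deligne--Mumford. If $(T,\tau,A)$ is a test, so is $(T,\tau,A\otimes\tau^*N)$, and therefore $\alpha(\mcl{E}\otimes N^{k-1})\leq\alpha(\mcl{E})$.

Suppose $\alpha(\mcl{E})<d-1$. By Theorem \ref{van}, $f$ extends to $\widehat X$, and by Proposition \ref{algebraize} it extends to an open set $U\supset D$. In the case of sections, the extension is a section because it is one on $\widehat X$. The set $X\setminus U$ is finite, and Proposition \ref{extend} gives the remaining existence statements.

Suppose $\alpha(\mcl{E})<d$, and let $F_1,F_2$ be extensions of $f$ to $U$. The scheme $I=\operatorname{Isom}(F_1,F_2)$ is finite and unramified over $U$. By Theorem \ref{van}, its given section over $D$ extends to $\widehat X$. It then extends to a neighborhood of $D$ by Proposition \ref{algebraize}, and to $U$ because $U$ is normal. The extended section is unique, because $I$ is unramified and $U$ is connected.
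\end{proof}

\subsection{Comparison with Frobenius amplitude}

\begin{prop}\label{comparison}
Every vector bundle $\mcl{E}$ on $D$ satisfies $\alpha(\mcl{E})\leq\phi(\mcl{E})$.
\end{prop}

\begin{proof}
Let $(T,\tau,A)$ be a test. We are free to replace $T$ with an alteration. By extracting roots of sections which generate a power of $A$, we may assume that $A$ is globally generated. We obtain a map $\psi:T\to D\times\mbb{P}^m$, generically finite onto its image, such that
$$A\otimes\tau^*\mcl{E}=\psi^*\mcl{G},\qquad\mcl{G}=\mcl{E}\boxtimes\OO(1).$$
Every coherent sheaf on $D\times\mbb{P}^m$ has a left resolution by sums of external products of line bundles. So $\phi(\mcl{G})\leq\phi(\mcl{E})$ by the K\"unneth formula.

After blowing up $T$, Kodaira's lemma gives an effective divisor $\Gamma$ with simple normal crossing support $\Delta$, such that $-\Gamma$ is $\psi$-ample. Replacing $\Gamma$ with a multiple, we may assume that the sheaves $\mcl{F}^a=\Omega^a_T(\log\Delta)(-\Delta-\Gamma)$ have no higher direct images under $\psi$.

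Spread out these data and pass to a general closed fiber, of characteristic $p>\dim(T)$. Suppose that $\Gamma\leq(p^e-1)\Delta$. The logarithmic Deligne--Illusie decomposition \cite[4.2]{DI} and Hara's lemma \cite[Lemma 3.3]{Hara}, applied $e$ times as in \cite[\S8]{Arapura}, give
$$h^i(T,\omega_T\otimes\psi^*\mcl{G})\leq\sum_{a+b=\dim(T)+i}h^b\big(T,\mcl{F}^a\otimes\psi^*\mcl{G}^{(p^e)}\big).$$
The terms on the right equal $h^b(\psi_*\mcl{F}^a\otimes\mcl{G}^{(p^e)})$, with $b\geq i$. They vanish for $i>\phi(\mcl{E})$ and $e\gg0$. We conclude by semicontinuity.
\end{proof}

\section{Applications}\label{applications}

\subsection{Targets with nef cotangent bundle}
Theorem \ref{nef} rests on two vanishing results for nef bundles of arbitrary rank.

\begin{prop}\label{image}
Let $\mcl{V}$ be a nef vector bundle on a stack $Y$. Let $h:T\to Y$ be a map from a smooth projective variety, and let $M$ be a nef and big line bundle on $T$. Then
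$$H^i(T,\omega_T\otimes M\otimes h^*\mcl{V})=0\quad\text{for }i\geq\max(1,\dim h(T)).$$
\end{prop}

\begin{proof}
By Chow's lemma, the image of $h$ receives a generically finite surjection from a smooth projective variety $Z$. After an alteration of $T$, the map $h$ factors through $Z$. By Lemma \ref{cover}(2) we may also take $M$ to be ample. So it suffices to prove the vanishing for $i\geq\max(1,\dim(Z))$ when $Y=Z$ and $M$ is ample. We use induction on $\dim(Z)$.

If $\dim(Z)=0$, this is Kodaira's theorem. If $\dim(Z)=1$, then $\mcl{V}$ is an iterated extension of stable bundles of non-negative degree. By the Narasimhan--Seshadri theorem these have projectively flat metrics of semipositive curvature, so Nakano's vanishing theorem applies.

If $\dim(Z)\geq2$, let $H\subset Z$ be a general, sufficiently ample divisor. Its preimage $T_H$ is smooth. Tensor the sequence
$$0\to\omega_T\to\omega_T(T_H)\to\omega_{T_H}\to0$$
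with $M\otimes h^*\mcl{V}$. The middle term has no higher cohomology, by relative Kodaira vanishing and Serre vanishing on $Z$. By induction the last term has no cohomology in degrees $\geq\dim(Z)-1$. The result follows.
\end{proof}

\begin{prop}\label{chern}
Let $T$ be a smooth projective variety of dimension $m\geq2$. Let $\mcl{V}$ be a nef vector bundle and $M$ a nef and big line bundle on $T$. If $H^1(T,\mcl{V}^\vee\otimes M^{-1})\neq0$, then
$$c_2(\mcl{V})\cdot H^{m-2}\geq M^2\cdot H^{m-2}$$
for every nef divisor $H$.
\end{prop}

For the proof we need an estimate in positive characteristic.

\begin{lem}\label{okounkov}
Let $\mcl{V}$ be an ample vector bundle on a smooth projective surface $S$ over an algebraically closed field of characteristic $p$. As $q=p^e\to\infty$,
$$h^0(S,\mcl{V}^{(q)})\leq\tfrac12\big(c_1(\mcl{V})^2-c_2(\mcl{V})\big)q^2+O(q).$$
\end{lem}

\begin{proof}
We may enlarge the ground field. Let $r$ be the rank. Fix a smooth very ample curve $C$, a point $x\in C$, and coordinates $z_1,z_2$ at $x$ with $C=\{z_1=0\}$. Choose a local frame $y_1,\dots,y_r$ of $\mcl{V}^{(q)}$. To a non-zero section of $\Sym^k\mcl{V}^{(q)}$, attach the lexicographically least exponent of its expansion in $z_1,z_2,y_1,\dots,y_r$. This is the valuation of an admissible flag on $\mbb{P}(\mcl{V}^{(q)})$.

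The Okounkov body $\Delta$ of $\OO(1)$ lies in $\mbb{R}^2\times\sigma$, where $\sigma$ is the simplex $\{t\in\mbb{R}^r_{\geq0}:\sum t_i=1\}$, of volume $1/(r-1)!$. By \cite[Theorem A]{LM},
$$(r+1)!\operatorname{vol}(\Delta)=c_1(\OO(1))^{r+1}=\big(c_1(\mcl{V})^2-c_2(\mcl{V})\big)q^2.$$
High symmetric powers of $\mcl{V}^{(q)}$ are globally generated, so $\Delta$ contains $\{0\}\times\sigma$. In particular the fiber $\Delta_i\subset\mbb{R}^2$ of $\Delta$ over the $i$-th vertex of $\sigma$ is non-empty. By convexity, the fiber over $t$ contains the Minkowski sum $\sum t_i\Delta_i$, whose area is at least $\sum t_i^2\area(\Delta_i)$. Since $\int_\sigma t_i^2=2/(r+1)!$, we get
$$2\sum\area(\Delta_i)\leq\big(c_1(\mcl{V})^2-c_2(\mcl{V})\big)q^2.$$

Now $h^0(\mcl{V}^{(q)})$ is the number of values taken by the valuation on sections of $\mcl{V}^{(q)}$, and these values are lattice points of the $\Delta_i$. Their coordinates are $O(q)$, because $\mcl{V}$ is a subbundle of a sum of copies of $\OO(kC)$ for some fixed $k$. A plane convex set of diameter $O(q)$ contains at most its area plus $O(q)$ lattice points. The lemma follows.
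\end{proof}

\begin{proof}[Proof of Proposition \ref{chern}]
By Lemma \ref{cover}(2), with $\epsilon\to0$, we may assume that $M$ is ample. On a Bloch--Gieseker cover \cite[Theorem 4.1.10]{Lazarsfeld} we can write $M=M_0^k$ and replace $(\mcl{V},M)$ with $(\mcl{V}\otimes M_0,M_0^{k-1})$. Letting $k\to\infty$, we may thus assume that $\mcl{V}$ is ample. By continuity we may assume that $H$ is ample too.

A non-zero class in $H^1$ of a vector bundle remains non-zero on a sufficiently ample divisor, as long as the ambient smooth variety has dimension at least two. Cutting by large multiples of $H$, we reduce to the case where $T=S$ is a surface. We then have an extension
\begin{equation}\label{ext}
0\to M^{-1}\to\mcl{W}\to\mcl{V}\to0
\end{equation}
which does not split on some smooth very ample curve $C\subset S$. On a complex curve, a non-split extension of an ample bundle by $\OO_C$ is ample \cite[Theorem 2.2]{Gieseker}. So $(\mcl{W}\otimes M)|_C$ is ample.

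Reduce modulo a prime $p$ in such a way that $M$, $\mcl{V}$ and $(\mcl{W}\otimes M)|_C$ remain ample, and let $q=p^e$. An ample bundle on $C$ has no trivial quotient, so no Frobenius pullback of \eqref{ext} splits.

We claim that $\Hom(\mcl{W}^{(q)},\OO(-C))=0$. A non-zero map $u$ would have image $\mcl{I}(-G)$, where $G\geq C$ is a divisor and $\mcl{I}$ is an ideal of finite colength. As $\mcl{V}^{(q)}$ is nef, $u$ is non-zero on $M^{-q}$. The map $M^{-q}\to\OO(-G)$ vanishes on an effective divisor $B$ with $B+G\sim qM$, and $B\neq0$ because the extension does not split. The induced map $\mcl{V}^{(q)}\to\OO_B(-G)$ is surjective outside a finite set, so $B\cdot G\leq0$ by nefness. Since $B+G$ is ample, it follows that $B^2>0$ and $G^2>0$. But then the Hodge index theorem gives $B\cdot G>0$. This contradiction proves the claim.

By the claim, sections of $(\mcl{W}^{(q)})^\vee\otimes\omega_S$ are determined by their restrictions to a fixed smooth curve in $|K_S+kC|$, for some $k\geq1$. Hence $h^2(\mcl{W}^{(q)})=O(q)$. We also have $h^0(\mcl{W}^{(q)})\leq h^0(\mcl{V}^{(q)})$. Write $c_i=c_i(\mcl{V})$. Riemann--Roch and Lemma \ref{okounkov} give
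$$\tfrac12(c_1^2-2c_2+M^2)q^2+O(q)=\chi(\mcl{W}^{(q)})\leq\tfrac12(c_1^2-c_2)q^2+O(q).$$
Therefore $c_2\geq M^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
Let $(T,\tau,A)$ be a test. Put $M=A\otimes\tau^*N$ and $\mcl{V}=\tau^*f^*\Omega^1_Y$, and suppose that $H^i(T,\omega_T\otimes M\otimes\mcl{V})\neq0$ for some $i\geq d-1$. By Proposition \ref{image}, $i=d-1$ and $\dim f(\tau(T))=d$. So $T$ is generically finite over a component $D_a$ with $\dim f(D_a)=d$. By Serre duality and Proposition \ref{chern},
$$c_2(\mcl{V})\cdot(\tau^*N)^{d-2}\geq M^2\cdot(\tau^*N)^{d-2}\geq(\tau^*N)^d,$$
contrary to the hypothesis. Hence $\alpha(f^*\Omega^1_Y\otimes N)<d-1$. Every map $\mbb{P}^1\to Y$ is constant, since a nef bundle on $\mbb{P}^1$ has no non-zero map to $\Omega^1_{\mbb{P}^1}$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Moduli spaces and their substacks}

\begin{proof}[Proof of Theorem \ref{moduli}]
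We check that $\alpha(f^*\Omega^1_Y\otimes N)<d-1$ for every $f$. By Lemma \ref{cover}(2), it suffices to show that
\begin{equation}\label{goal}
H^i(T,\omega_T\otimes A\otimes h^*\Omega^1_Y)=0\quad\text{for }i\geq d-1,
\end{equation}
whenever $h:T\to Y$ is a map from a smooth projective variety of dimension at most $d$ and $A$ is ample.

In case (3), $A\otimes h^*\Omega^1_Y$ is $2$-positive. Demailly's theorem \cite[Chapter VII, \S10]{Demailly} gives the vanishing for $i\geq\max(1,\dim(T)-1)$, and hence \eqref{goal}. As $\Omega^1_Y$ is nef, condition (2) of Theorem \ref{main} holds.

The smallest non-zero step of the Hodge filtration of a polarized variation of Hodge structure is Nakano semipositive, by Griffiths' curvature formula \cite{Griffiths}. In case (2), $\Omega^1_Y$ is such a bundle, for the adjoint variation. So \eqref{goal} follows from Nakano's theorem. Bounded symmetric domains are Stein, so condition (3) of Theorem \ref{main} holds.

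For a section of an Abelian scheme $Y\to X$, the bundle $f^*\Omega^1_{Y/X}$ is the restriction of the Hodge bundle, and the same vanishing holds. The fibers contain no rational curves, so Theorem \ref{main} applies again.

In case (1), $h$ classifies a family $\pi:\mcl{C}\to T$ with sections $s_1,\dots,s_r$. The line bundle $L=\omega_{\mcl{C}/T}(\sum s_j)$ is $\pi$-ample, and it is nef \cite[Theorem 0.4]{Keel}. So $L\otimes\pi^*A$ is ample. Since $h^*\Omega^1_Y=\mathbf{R}\pi_*(\omega_{\mcl{C}/T}\otimes L)$, Kodaira's theorem gives
$$H^i(T,\omega_T\otimes A\otimes h^*\Omega^1_Y)=H^i(\mcl{C},\omega_{\mcl{C}}\otimes L\otimes\pi^*A)=0\quad\text{for }i>0.$$
Teichm\"uller space is Stein \cite{BE}, so condition (3) of Theorem \ref{main} holds.
\end{proof}

\begin{ex}\label{strict}
The bound on $\phi$ can fail for $Y=\mcl{A}_g$. Take a smooth compact Picard modular surface $S$ with a principally polarized Abelian scheme on it. The Hodge bundle has a direct summand $\mcl{H}$ of rank two, which is a subbundle of a flat bundle of rank three with quotient $L^{-1}$, where $3L\equiv K_S$. Thus $\operatorname{ch}(\mcl{H})=2+L-L^2/2$. Multiply the Abelian scheme by a constant elliptic curve. Then $\mcl{H}$ is a summand of the symmetric square of the Hodge bundle, which is the pullback of $\Omega^1_{\mcl{A}_g}$.

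Choose a smooth finite cover $S'\to S$ on which $L\equiv6H$, with $H$ ample and effective. Let $X=S'\times\mbb{P}^1$, let $D\in|H\boxtimes\OO(1)|$, and let $f:D\to\mcl{A}_g$ be the induced map. Then
$$\int_D\operatorname{ch}_2(\mcl{H}\otimes N)=\int_D\big(-\tfrac12L^2+L\cdot N+N^2\big)=(-18+12+3)H^2<0.$$
By Riemann--Roch, $H^1(D,(\mcl{H}\otimes N)^{(p^e)})\neq0$ for $e\gg0$ in every good reduction. So $\phi(f^*\Omega^1_Y\otimes N)\geq1=d-1$, whereas $\alpha(f^*\Omega^1_Y\otimes N)=0$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{top}]
Let $Y\subset Y'$ be the given embedding, with ideal $\mcl{I}$. The bundle $\Omega^1_{Y'}$ is nef. In cases (2) and (3) this is clear from its curvature. In case (1) it follows from the vanishing just proved, applied to curves $T$: a quotient line bundle $A^{-1}$ of negative degree would give $H^1(T,\omega_T\otimes A\otimes h^*\Omega^1_{Y'})\neq0$.

By Theorem \ref{moduli}, $f$ extends uniquely to $F:X\to Y'$. Suppose that $F$ does not factor through $Y$. Choose a birational map $\nu:X''\to X$ from a smooth projective variety such that $\mcl{I}\cdot\OO_{X''}=\OO(-Z)$ for a divisor $Z$. Since $F|_D$ factors through $Y$, we have $Z=P+Q$, where $P=\nu^*D$ is nef and $Q$ is effective.

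Pull the conormal sequence of $Y\subset Y'$ back to $Z$, and push it out along the surjection from the pullback of $\mcl{I}/\mcl{I}^2$ onto $\OO_Z(-Z)$. This gives an exact sequence of vector bundles
$$0\to\OO_Z(-Z)\to\mcl{W}\to\mcl{V}\to0,$$
where $\mcl{V}$ is the pullback of $\Omega^1_Y$. Both $\mcl{W}$ and $\mcl{V}$ are quotients of the pullback of $\Omega^1_{Y'}$, so they are nef. We have $c_k(\mcl{V})=c_k(\mcl{W})+(P+Q)\cdot c_{k-1}(\mcl{V})$.

Put $u_k=\int_{[P]}c_k(\mcl{V})P^{d-k}$. Since $Q\cdot[P]=P\cdot[Q]$ in the Chow group of $Z$,
$$u_k-u_{k-1}=\int_{[P]}c_k(\mcl{W})P^{d-k}+\int_{[Q]}c_{k-1}(\mcl{V})P^{d-k+1}.$$
Both terms are non-negative, by the positivity of Chern classes of nef bundles \cite[Theorem 8.2.1]{Lazarsfeld}. Hence $\int_{[D]}c_d(f^*\Omega^1_Y)=u_d\geq u_0=D^n$, a contradiction.
\end{proof}

\subsection{Variations of Hodge structure}
A polarized complex variation of Hodge structure on $D$ consists of a local system $\mbb{V}$ with a flat Hermitian form, and a filtration $F^\bullet$ of $\mbb{V}\otimes\OO_D$ by holomorphic subbundles. These are required to give a polarized Hodge structure at each point, and to satisfy $\nabla F^p\subset F^{p-1}\otimes\Omega^1_D$. Here $\Omega^1_D$ is the sheaf of differentials of the possibly non-reduced space $D$.

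We recall some facts about harmonic bundles on smooth projective varieties \cite{Corlette}, \cite[\S1]{Simpson}. A local system has a harmonic metric if and only if it is semisimple. Hodge metrics are harmonic, and so are pullbacks of harmonic metrics. A harmonic metric decomposes the flat connection as $\nabla^u+\theta+\theta^*$, with $\nabla^u$ unitary. For $|t|=1$ the connection $\nabla^u+t\theta+\bar t\theta^*$ is flat, with the same harmonic metric. Flat maps between harmonic bundles intertwine $\nabla^u$, $\theta$ and $\theta^*$. In particular their adjoints are flat, and so are the orthogonal complements of flat subbundles. Finally, the associated Higgs bundle is semistable of degree zero.

\begin{proof}[Proof of Theorem \ref{vhs}]
The map $\pi_1(D)\to\pi_1(X)$ is surjective, and it is bijective if $n\geq3$. Suppose that $\mbb{V}$ extends to $X$. Let $T_a$ be resolutions of the components of $D_{\mathrm{red}}$. We use the following observation three times: if a continuous section over $D$ of a flat bundle on $X$ is flat on each $T_a$, then it is locally constant, and so it extends to a flat section over $X$.

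\emph{Step 1: extending the metric.} Let $h_D$ be the Hodge metric on $D$. For a sub-local system of $\mbb{V}$, the $h_D$-orthogonal projection onto it is continuous, and flat on each $T_a$. It therefore extends to a flat projection on $X$. So $\mbb{V}$ is semisimple on $X$, and has a harmonic metric $h$.

Write $h_D=h(S\,\cdot,\cdot)$ on $D$. On each $T_a$, the endomorphism $S$ is the adjoint of the identity with respect to two harmonic metrics, so it is flat. Hence it extends to a flat endomorphism on $X$. The extension is self-adjoint, because $S-S^*$ is flat and vanishes on $D$. It is positive, because its eigenvalues are constant. Replacing $h$ with the harmonic metric $h(S\,\cdot,\cdot)$, we may assume that $h|_D=h_D$.

\emph{Step 2: extending the Hodge decomposition.} Fix $t$ of modulus one which is not a root of unity. Let $\mbb{V}_t$ be the local system on $X$ defined by $\nabla^u+t\theta+\bar t\theta^*$. On $D$, let $\gamma$ act by $t^{-p}$ on the $p$-th Hodge component. Then $\gamma$ is a continuous section of $\Hom(\mbb{V},\mbb{V}_t)$ which is flat on each $T_a$, so it extends to a flat section over $X$. The extension is $\nabla^u$-parallel and satisfies $\gamma\theta=t\theta\gamma$.

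The eigenbundles $V^p$ of $\gamma$ are thus orthogonal and $\nabla^u$-parallel, and $\theta$ maps $V^p$ to $V^{p-1}\otimes\Omega^1_X$. They define a variation of Hodge structure on $X$, polarized by $\sum(-1)^ph|_{V^p}$. Its Hodge filtration $\widetilde F$ agrees with $F$ at every point of $D$.

\emph{Step 3: nilpotents.} It remains to see that $F=\widetilde F$ on the scheme $D$. Since $\OO_D=\mu_*\OO_{D'}$, we may check this on $D'$. We use induction along the chain of Lemma \ref{chain}. The filtrations agree on $Z_0=E$, which is reduced. Suppose that they agree on $Z_j$, and write $Z_{j+1}=Z_j+E_a$. Let $\mathfrak{g}$ be the variation $\operatorname{End}(\mbb{V})$ on $E_a$. The difference between the filtrations on $Z_{j+1}$ is a section $u$ of
$$(\mathfrak{g}/F^0\mathfrak{g})\otimes\OO_{E_a}(-Z_j).$$

Near a general point of $E_a$, let $x$ be an equation of $E_a$, so that $Z_j$ is defined by $x^m$ for some $m\geq1$. Modulo $x^{m+1}$ we have $F=(1+x^mv)\widetilde F$, where $x^mv$ represents $u$. A vector field $\partial$ with $\partial x=0$ acts on $\OO/(x^{m+1})$, and
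$$(1+x^mv)^{-1}\circ\nabla_\partial\circ(1+x^mv)=\nabla_\partial+x^m\nabla_\partial v\pmod{x^{m+1}}.$$
Both filtrations satisfy Griffiths transversality, so $\nabla_\partial v\in F^{-1}\mathfrak{g}$ on $E_a$.

Suppose that $u\neq0$, and let $k\geq1$ be least such that $u$ has values in $F^{-k}\mathfrak{g}/F^0\mathfrak{g}$. Then $u$ gives a non-zero map $\OO(Z_j)|_{E_a}\to\operatorname{gr}_F^{-k}\mathfrak{g}$. By the previous paragraph its image is killed by the Higgs field. But $\OO(Z_j)|_{E_a}$ has positive degree by Lemma \ref{chain}, which contradicts semistability. So $u=0$, and the induction is complete.

\emph{Step 4: uniqueness.} Given two extensions, the identity of $\mbb{V}$ is a flat map between them which preserves the Hodge decomposition at one point. By the theorem of the fixed part it does so everywhere. Applied to the complex conjugate variation, this also shows that the extension of a real variation is real. Rational and integral structures involve only the local system.
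\end{proof}

\end{document}
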